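\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\Ass}{\operatorname{Ass}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\ord}{\operatorname{ord}}

\begin{document}

\title{Existence criteria for crystal flex bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
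Necessary and sufficient conditions are obtained, in every dimension, for a crystallographic bar-joint framework to have a crystal flex spanning set, and for it to have a translation invariant free basis of flexes. The further requirement of full space group symmetry is shown to be automatic for complex flexes of planar frameworks with proper geometric flex spectrum, while a glide symmetric example shows that in general it is not a spectral condition. We also determine when all bounded flexes have expansions with bounded coefficients.
\end{abstract}

\maketitle

\section{Introduction}
The rigid unit modes (RUMs) of a framework crystal often fill out lines or planes of wave vectors \cite{gid}. For the square grid and the kagome framework there is a simple explanation: every infinitesimal flex is a unique infinite linear combination of flexes carried by single lines of bars. Badri, Kitson and Power \cite{BKP} formalised this phenomenon with the notions of a \emph{crystal flex spanning set} and a \emph{crystal flex basis}. Their main theorem \cite[Theorem 4.4]{BKP} gives necessary conditions, for an infinite dimensional flex space. Each member of a crystal flex spanning set is finitely supported or factor periodic, and at least one member is band-limited. Under further hypotheses it also identifies the bounded flexes as the sums with bounded coefficients. They deduce that the geometric flex spectrum $\Gamma(\C)$ must contain some linear structure, and they ask for sufficient conditions \cite[Remark 4.12]{BKP}.

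Power \cite{Pow22} has since shown that a rational line in the RUM spectrum yields a band-limited flex. Kastis and Power \cite{KP} associated a module over a Laurent polynomial ring with $\C$, and used primary decomposition to show that polynomially weighted geometric flexes have dense span. Neither result says when the localised flexes generate all flexes, and we know of no earlier criterion for this.

We obtain such criteria in terms of the \emph{flex varieties} of $\C$. These are the irreducible components of $\Gamma(\C)$ together with finitely many embedded subvarieties, and each has a multiplicity. Theorem \ref{t:span} shows that a complex crystal flex spanning set exists if and only if every flex variety is a translate of a subtorus and the factor periodic flexes have dense span. It also treats real scalars, and it says which band-limited flexes must occur. Theorem \ref{t:basis} characterises the frameworks with a translation invariant free basis. For a critically coordinated framework whose transfer function $\Psi_\C$ has nonzero determinant, the criterion is that this determinant is a product of binomials and that
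\[
\dim\ker\Psi_\C(\omega)=\ord_\omega\det\Psi_\C\quad\text{for all }\omega\in\bC_*^d .
\]
Theorem \ref{t:bounded} replaces the hypotheses of \cite[Theorem 4.4(iii)]{BKP} by a necessary and sufficient condition, which every crystal flex basis satisfies.

One would like the same spectral criterion to produce a basis with full space group symmetry. Theorem \ref{t:symmetric} shows that it does so for complex scalars in several general situations, including all frameworks whose flex varieties have multiplicity one and all planar frameworks with no finitely supported flex. This leads to a complete characterisation for complex scalars in the plane (Corollary \ref{c:plane}). In general, however, no spectral criterion exists. Theorem \ref{t:glide} gives two planar frameworks with the same space group and the same spectral data, only one of which has a crystal flex basis.

The duality that we use between modules and spaces of sequences is well known \cite{Obe,KP}. The freeness of projective modules has been applied to compactly supported Wannier functions by Read \cite{Read}, and the link between band touching and relations among localised states appears in Bergman, Wu and Balents \cite{BWB}. The displayed criterion is reminiscent of the Motzkin--Taussky theorem on diagonalisable pencils \cite{MT}. Other borrowed ideas are credited where they occur.

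Section \ref{s:module} translates the problem into module theory and Section \ref{s:algebra} contains the commutative algebra. The main theorems are in Section \ref{s:main}. The examples in Section \ref{s:examples} separate the various conditions.

\section{Free spanning sets and the flex module}\label{s:module}
Let $\bK$ be $\bR$ or $\bC$, and write $\bK_*=\bK\setminus\{0\}$. Let $\C$ be a crystal framework in $\bR^d$, $d\ge2$, with motif $(F_v,F_e)$ and periodic structure $L$, which we identify with $\bZ^d$. The space group $\fS$ contains $L$ with finite index. We write $\F=\F(\C;\bK)$ for the space of infinitesimal flexes, with the topology of pointwise convergence, and $\F_{\rm fin}$ for the subspace of finitely supported flexes.

We recall the definitions of \cite{BKP}. A family of flexes \emph{tends to zero strictly} if each joint lies in only finitely many of their supports. A set $S$ of nonzero flexes with this property is a \emph{free spanning set} if every flex is a sum $\sum_{f\in S}\alpha_ff$, and a \emph{free basis} if the coefficients are also unique. It is a \emph{crystal flex spanning set}, or \emph{crystal flex basis}, if $\fS$ permutes the lines $\bK f$, $f\in S$, with finitely many orbits. If this holds for $L$ we speak of a \emph{lattice flex spanning set} or \emph{lattice flex basis}. We allow $S$ to be finite and we assume, without loss, that no two members are proportional. A vector space basis whose lines are permuted by a given group is called \emph{monomial}.

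\subsection{Duality}
Let $n=d|F_v|$ and regard velocity fields as maps $u:\bZ^d\to\bK^n$. The ring $R=\bK[z_1^{\pm1},\dots,z_d^{\pm1}]$ acts by $(z^ku)(l)=u(l+k)$. With $A(z)=\Psi_\C(z^{-1})$, the flex condition reads $A(z)u=0$. The \emph{flex module} is
\[
M=M_\bK=R^n/(\text{the submodule generated by the rows of }A).
\]
The pairing $\langle x,u\rangle=(x(z)u)(0)$ identifies $\F$ with the algebraic dual of $M$, and pointwise convergence with weak$^*$ convergence. We have $\langle z^kx,u\rangle=\langle x,z^ku\rangle$. The action of $\fS$ on $\F$ is contragredient to an action on $M$ in which translation by $k$ is multiplication by $z^k$.

\begin{lem}\label{l:dual}
A family $(f_i)_{i\in I}$ of flexes tends to zero strictly if and only if $\theta(x)=(\langle x,f_i\rangle)_i$ is finitely supported for each $x\in M$. In this case the family spans freely if and only if $\theta:M\to\bK^{(I)}$ is injective, and it is a free basis if and only if $\theta$ is bijective. In particular, $\C$ has a crystal flex basis if and only if $M$ has a monomial basis for $\fS$.
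\end{lem}

\begin{proof}
The coordinate functionals at the joints span $M$, which gives the first statement. The map $\alpha\mapsto\sum\alpha_if_i$ is the transpose of $\theta$, which gives the second. So the free bases are the families dual to vector space bases of $M$. A monomial basis has finitely many orbits because $M$ is finitely generated.
\end{proof}

\subsection{Localised flexes}
For a subgroup $H\le\bZ^d$ and a character $\chi:H\to\bK_*$, let $I_{H,\chi}$ be the ideal generated by the elements $z^h-\chi(h)$, $h\in H$, and let $Z_{H,\chi}\subseteq\bC_*^d$ be its zero set. A flex $f$ is \emph{localised of type} $(H,\chi)$ if $I_{H,\chi}f=0$ and $f$ is supported on finitely many cosets of $H$.

As in \cite[Lemma 3.9]{BKP}, each member $f$ of a lattice flex spanning set is localised, with $H=\{h:z^hf\in\bK f\}$. Indeed the lines $\bK z^kf$, $k\in\bZ^d/H$, are distinct, so only finitely many of them are nonzero at $0$. Thus, up to scalars, the set has the form
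\begin{equation}\label{e:S}
S=\{z^{-k}f_i:1\le i\le r,\ k\in\bZ^d/H_i\},\quad f_i\text{ of type }(H_i,\chi_i).
\end{equation}

\begin{lem}\label{l:hom}
The formula $\theta_f(x)=\sum_{k\in\bZ^d/H}\langle x,z^{-k}f\rangle z^k$ defines an $R$-linear bijection from the localised flexes of type $(H,\chi)$ onto $\Hom_R(M,R/I_{H,\chi})$.
\end{lem}

\begin{proof}
The sum is finite, its terms do not depend on the coset representatives, and reindexing shows that it is $R$-linear in $x$ and in $f$. The monomials $z^k$, for $k$ in a transversal containing $0$, form a basis of $R/I_{H,\chi}$. Given a homomorphism $\theta$, let $\langle x,f\rangle$ be the coefficient of $1$ in $\theta(x)$. Then $I_{H,\chi}f=0$, and $\langle x,z^{-k}f\rangle$ is the coefficient of $z^k$ in $\theta(x)$. Letting $x$ run through the $n$ standard generators shows that $f$ is localised. The two constructions are mutually inverse.
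\end{proof}

\begin{prop}\label{p:dict}
\begin{enumerate}[(i)]
\item $\C$ has a crystal flex spanning set if and only if it has a lattice flex spanning set, and this holds if and only if $M$ embeds in a finite direct sum of modules $R/I_{H,\chi}$.
\item $\C$ has a lattice flex basis if and only if $M$ is isomorphic to such a direct sum.
\item Let \eqref{e:S} be a lattice flex basis. Its finitely supported members form a vector space basis of $\F_{\rm fin}$. If $u$ is a bounded flex then its coefficients are bounded, and they vanish on the unbounded members.
\end{enumerate}
\end{prop}

\begin{proof}
A crystal flex spanning set is a lattice flex spanning set since $L$ has finite index. Conversely, if $S$ is a lattice flex spanning set and $\fS=\bigcup_jg_jL$, then the finite union $\bigcup_jg_jS$ gives a crystal flex spanning set. The rest of (i) and (ii) follows from Lemmas \ref{l:dual} and \ref{l:hom}, applied to $\theta=(\theta_{f_1},\dots,\theta_{f_r})$, after discarding any zero or repeated flexes.

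For (iii), let $x_i\in M$ correspond under $\theta$ to the element $1$ of the $i$th summand. The coefficient of $z^{-k}f_i$ in $u$ is $\alpha_i(k)$, where $\alpha_i=x_i(z)u$. So $\alpha_i$ is finitely supported, or bounded, whenever $u$ is. Since $I_{H_i,\chi_i}\alpha_i=0$, a nonzero $\alpha_i$ can be finitely supported only if $H_i=0$. It can be bounded only if $\chi_i$ is unimodular, and then $f_i$ is bounded.
\end{proof}

\subsection{Flex varieties}
Now let $\bK=\bC$, and let $\fm_\omega$ be the maximal ideal at $\omega\in\bC_*^d$. The factor periodic flexes with multifactor $\omega$ are the fields $k\mapsto\omega^kb$ with $b\in\ker A(\omega)$. They form the dual of $M/\fm_\omega M$, so $\Gamma(\C)$ is the support of $M$.

\begin{defn}
The \emph{flex varieties} of $\C$ are the zero sets $Y$ of the associated primes $P_Y$ of $M_\bC$. The \emph{multiplicity} $m(Y)\ge1$ is the length of the largest finite length submodule of the localisation of $M_\bC$ at $P_Y$. The \emph{geometric} and \emph{algebraic multiplicities} of $\omega\in\bC_*^d$ are
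\[
\nu(\omega)=\dim\ker\Psi_\C(\omega^{-1}),\qquad \mu(\omega)=\sum_{Y\ni\omega}m(Y).
\]
\end{defn}

There are finitely many flex varieties, and the maximal ones are the irreducible components of $\Gamma(\C)$.

\begin{defn}
A variety $Y$, or its ideal, is \emph{linear} if $Y=Z_{H,\chi}$ with $\bZ^d/H$ torsion free. It is then \emph{real} if $\chi$ is real valued, and \emph{commensurate} if some positive power of $\chi$ is real valued.
\end{defn}

In a suitable basis of $\bZ^d$, any ideal $I_{H,\chi}$ takes the form $(z_1^{n_1}-\lambda_1,\dots,z_s^{n_s}-\lambda_s)$. So it is radical, and $R/I_{H,\chi}$ is the direct sum of the rings $R/P_Y$ over the components $Y$ of $Z_{H,\chi}$. These components are linear, and they are commensurate if $\chi$ is real. For linear $Y$ the ring $R/P_Y$ is a Laurent polynomial ring. The sum of two linear primes is either $R$ or an ideal $I_{H,\chi}$, and so \emph{it is radical}.

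\section{Modules with linear associated primes}\label{s:algebra}
In this section $\bK=\bC$ and all modules are finitely generated. We write $\kappa(\fp)$ for the residue field at a prime $\fp$ and $N[P]=\{x\in N:Px=0\}$. Multiplicities $m_N(P)$ are defined as above, and we put
\[
\nu_N(\fp)=\dim N\otimes\kappa(\fp),\qquad \mu_N(\fp)=\sum_{P\in\Ass N,\ P\subseteq\fp}m_N(P).
\]
Both numbers agree with their values at $\fm_\omega$ for $\omega$ in a dense open subset of the zero set of $\fp$. So if $\nu_N=\mu_N$ at all maximal ideals then $\nu_N=\mu_N$ at all primes.

Besides the depth lemma and the Auslander--Buchsbaum formula \cite{BH}, we use two results. The first is Swan's theorem \cite{Swan} that finitely generated projective modules over a Laurent polynomial ring over a field are free. The second is that a Cohen--Macaulay module over a local ring needs at most $e$ generators, where $e$ is its Hilbert--Samuel multiplicity \cite{BHU}.

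\subsection{Embeddings}

\begin{prop}\label{p:embed}
The following are equivalent for an $R$-module $N$.
\begin{enumerate}[(i)]
\item $\bigcap_\omega\fm_\omega N=0$.
\item $N[P]\cap PN=0$ for each $P\in\Ass N$.
\item $N$ embeds in a finite direct sum of modules $R/P$ with $P\in\Ass N$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $x\in N[P]\cap PN$. If $P\subseteq\fm_\omega$ then $x\in\fm_\omega N$. Otherwise $P+\fm_\omega=R$, and again $x\in\fm_\omega N$. So (i) implies (ii).

Assume (ii). The image of $N$ in $N\otimes\kappa(P)$ is a torsion free $R/P$-module, so it embeds in a free one. It therefore suffices to show that $N\to\bigoplus_{P\in\Ass N}N\otimes\kappa(P)$ is injective. If not, the kernel contains an element $x$ whose annihilator is some $P\in\Ass N$. Then $sx\in PN$ for some $s\notin P$, and $sx$ is a nonzero element of $N[P]\cap PN$. So (ii) implies (iii). Finally, (iii) implies (i) by the Nullstellensatz.
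\end{proof}

\subsection{Splitting}
Say that $N$ is \emph{split} if it is a direct sum of modules $R/P$ with $P$ linear.

\begin{lem}\label{l:filt}
Let $R'$ be $R$ or its localisation at a prime. Suppose that the $R'$-module $N$ has a filtration with quotients $R'/P_1,\dots,R'/P_r$, where the $P_i$ are extensions of linear primes, and that $\nu_N(\fq)=|\{i:P_i\subseteq\fq\}|$ for every prime $\fq$ of $R'$. Then $N\cong\bigoplus_iR'/P_i$.
\end{lem}

\begin{proof}
We use induction on $r$. Put $P=P_r$ and consider $0\to N'\to N\to R'/P\to0$. Since $\nu$ is subadditive on short exact sequences, the hypothesis passes to $N'$, and $N'\otimes\kappa(\fq)\to N\otimes\kappa(\fq)$ is injective for every $\fq$. So we may write $N'=\bigoplus_{i<r}R'/P_i$.

Let $e\in N$ map to $1\in R'/P$. For $f\in P$ write $fe=(\phi_i(f))_{i<r}$, so that $\phi_i:P\to R'/P_i$ is a homomorphism. If $\fq\supseteq P+P_i$ then $fe$ vanishes in $N\otimes\kappa(\fq)$, hence in $N'\otimes\kappa(\fq)$, and so $\phi_i(f)\in\fq/P_i$. As $P+P_i$ is radical, it follows that
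\[
\phi_i(P)\subseteq J:=(P+P_i)/P_i .
\]
If $J=0$, put $\rho_i=0$. Otherwise choose $g\in P\setminus P_i$ and let $\rho_i=\phi_i(g)/g$, in the fraction field of $R'/P_i$. From $g\phi_i(f)=f\phi_i(g)$ we get $\phi_i(f)=f\rho_i$, so $\rho_iJ\subseteq J$. Hence $\rho_i$ is integral over the normal domain $R'/P_i$ and belongs to it. Now $e-(\rho_i)_{i<r}$ is annihilated by $P$ and maps to $1$, so the sequence splits.
\end{proof}

Let $N_j$ be the largest submodule of $N$ whose support has dimension at most $j$, and put $D_j=N_j/N_{j-1}$. The associated primes of $D_j$ are those of $N$ of dimension $j$, with the same multiplicities. The module $N$ is \emph{sequentially Cohen--Macaulay} \cite{Sta} if every nonzero localisation of every $D_j$ is Cohen--Macaulay.

\begin{thm}\label{t:split}
Suppose that $N$ is sequentially Cohen--Macaulay with linear associated primes. Then $\nu_N(\fm_\omega)\le\mu_N(\fm_\omega)$ for all $\omega$. Equality holds for all $\omega$ if and only if $N$ is split.
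\end{thm}

\begin{proof}
Linear varieties are smooth, so the additivity formula \cite[Chapter 4]{BH} shows that the Hilbert--Samuel multiplicity of $D_j$ at $\fm_\omega$ is $\mu_{D_j}(\fm_\omega)$. Hence, at maximal ideals,
\[
\nu_N\le\sum_j\nu_{D_j}\le\sum_j\mu_{D_j}=\mu_N .
\]
Equality is clear for split modules. Conversely, suppose that equality holds. Then $\nu_D=\mu_D$ at all primes, for each $D=D_j$.

We claim that $D=\bigoplus_{P\in\Ass D}D[P]$. The natural map from the sum to $D$ is injective, since it is injective at each associated prime of the sum. Suppose that its cokernel $C$ has an associated prime $\fp$, and let $t=\dim D_\fp$.

If $t=0$ then $\fp\in\Ass D$, and $\nu_D(\fp)$ is the length of $D_\fp$. So $\fp D_\fp=0$ and $C_\fp=0$, a contradiction.

Let $t=1$. For each associated prime $P$ of $D_\fp$, the ring $R_\fp/P$ is a discrete valuation ring. The module $D_\fp[P]$ is nonzero and torsion free over it, hence free. The quotient $D_\fp/D_\fp[P]$ embeds in a power of $D_\fp$, by multiplication by generators of $P$, so it has no new associated primes. Repeating this step gives a filtration of $D_\fp$ with quotients $R_\fp/P$. Localising at $P$ shows that $P$ occurs $m_D(P)$ times. By Lemma \ref{l:filt}, $C_\fp=0$, a contradiction.

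Let $t\ge2$. Then $D_\fp$ has depth at least $2$. So does each nonzero $D[P]_\fp$, being the kernel of a map from $D_\fp$ to a power of $D_\fp$. By the depth lemma $C_\fp$ has positive depth, again a contradiction. This proves the claim.

Each summand $D[P]$ is now a maximal Cohen--Macaulay module over the regular ring $R/P$. So it is projective, and by Swan's theorem it is free, of rank $m_N(P)$. Thus $N$ has a filtration in which each $R/P$ occurs $m_N(P)$ times, and Lemma \ref{l:filt} shows that $N$ is split.
\end{proof}

\begin{cor}\label{c:summand}
A direct summand of a split module is split.
\end{cor}

\begin{proof}
Split modules satisfy the hypotheses of Theorem \ref{t:split}, and these hypotheses pass to summands. Both $\nu$ and $\mu$ are additive on direct sums, so the inequality is an equality for each summand.
\end{proof}

\section{Crystal flex bases and the geometric flex spectrum}\label{s:main}

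\subsection{Spanning sets and lattice bases}

\begin{thm}\label{t:span}
The following are equivalent for a crystal framework $\C$ in $\bR^d$.
\begin{enumerate}[(i)]
\item $\C$ has a complex crystal flex spanning set.
\item Every flex variety is linear, and the flexes that are factor periodic on $L$ span a dense subspace of $\F(\C;\bC)$.
\item Every flex variety $Y$ is linear and satisfies $M_\bC[P_Y]\cap P_YM_\bC=0$.
\end{enumerate}
There is a real crystal flex spanning set if and only if, in addition, every flex variety is commensurate.

Moreover, for each flex variety $Y$, any crystal flex spanning set contains at least $m(Y)$ translation classes of flexes whose type $(H,\chi)$ has $Y$ as a component of $Z_{H,\chi}$. Each of these is supported within bounded distance of a subspace of dimension $d-\dim Y$.
\end{thm}

\begin{proof}
The annihilator in $M$ of the factor periodic flexes is $\bigcap_\omega\fm_\omega M$. So Proposition \ref{p:embed} shows that (ii) and (iii) are equivalent and, with Proposition \ref{p:dict}, that they imply (i).

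A spanning set \eqref{e:S} gives an embedding $M\to\bigoplus_iR/I_{H_i,\chi_i}$. Hence $\bigcap_\omega\fm_\omega M=0$, and each flex variety $Y$ is a component of $Z_{H_i,\chi_i}$ for at least $m(Y)$ values of $i$. For these values $H_i$ has rank $d-\dim Y$. This proves (ii) and the last assertion. A real spanning set is also a complex one, with real characters $\chi_i$, so it forces the flex varieties to be commensurate.

Conversely, assume (ii) and that the flex varieties are commensurate. By Proposition \ref{p:embed} and Lemma \ref{l:hom} there are localised flexes $f_i$, with $Z_{H_i,\chi_i}$ a flex variety, whose translates separate the points of $M_\bC$. Choose $s\ge1$ such that every $\chi_i^s$ is real. The real and imaginary parts of $f_i$ are localised of the real type $(sH_i,\chi_i)$, and their translates separate the points of $M_\bR$. Now apply Proposition \ref{p:dict}(i).
\end{proof}

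If $\F$ is infinite dimensional then some flex variety has positive dimension. So the last assertion contains the statement in \cite[Theorem 4.4(ii)]{BKP} that a band-limited member exists.

The next lemma deals with real scalars and with symmetry at the same time.

\begin{lem}\label{l:equiv}
Suppose that $M_\bC$ is split and, if $\bK=\bR$, that all flex varieties are real. Let $G\le\fS$ contain $L$ as a normal subgroup. Then $M_\bK=\bigoplus_YN_Y$, summed over the flex varieties, where $N_Y$ is a free $R/P_Y$-module of rank $m(Y)$ and $gN_Y=N_{gY}$ for $g\in G$.
\end{lem}

\begin{proof}
The group $G$ acts semilinearly on $M$, so it permutes the flex varieties. Put
\[
Q_Y=M[P_Y]\Big/\sum_{Y'\subsetneq Y}M[P_{Y'}],
\]
where $Y'$ runs over flex varieties. For $\bK=\bC$ a splitting shows that $Q_Y\cong(R/P_Y)^{m(Y)}$ and that $M=\sum_YM[P_Y]$. The same holds for $\bK=\bR$. Indeed the constructions commute with complexification, so $Q_Y$ is projective and Swan's theorem applies.

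Since $M[P_Y]$ is an $R/P_Y$-module, the quotient maps have $R$-linear sections. Together these give a section $s:\bigoplus Q_Y\to\bigoplus M[P_Y]$. Replace $s$ by the average of $gsg^{-1}$ over the finite group $G/L$, and put $N_Y=s(Q_Y)$. Then $gN_Y=N_{gY}$. By induction on $\dim Y$ we have $M[P_Y]=\sum_{Y'\subseteq Y}N_{Y'}$, so $\bigoplus N_Y\to M$ is surjective. Over $\bC$ the two sides are isomorphic Noetherian modules, so the map is also injective.
\end{proof}

\begin{thm}\label{t:basis}
A crystal framework $\C$ in $\bR^d$ has a complex lattice flex basis if and only if
\begin{enumerate}
\item[(B1)] every flex variety is linear,
\item[(B2)] $\nu(\omega)=\mu(\omega)$ for all $\omega\in\bC_*^d$, and
\item[(B3)] $M_\bC$ is sequentially Cohen--Macaulay.
\end{enumerate}
The existence of such a basis does not depend on the periodic structure. There is a real lattice flex basis for some periodic structure if and only if, in addition, every flex variety is commensurate. Condition {\rm(B3)} is automatic if $\dim\Gamma(\C)\le1$.
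\end{thm}

\begin{proof}
By Proposition \ref{p:dict}(ii) a complex lattice flex basis exists if and only if $M$ is split. By Theorem \ref{t:split} this is equivalent to (B1)--(B3). The modules $D_0$ and $D_1$ are always Cohen--Macaulay, which gives the last statement.

Any two periodic structures have a common sublattice of finite index. So let $L'\le L$ have finite index, with group algebra $R'\subseteq R$. A lattice flex basis for $L$ is one for $L'$. Conversely, if $M$ is split over $R'$ then $R\otimes_{R'}M$ is a sum of modules $R/I_{H,\chi}$, and so it is split over $R$. The multiplication map $R\otimes_{R'}M\to M$ has the $R$-linear section $x\mapsto[L:L']^{-1}\sum_{k\in L/L'}z^k\otimes z^{-k}x$. So $M$ is split by Corollary \ref{c:summand}.

A real lattice flex basis is a complex one, and by Proposition \ref{p:dict}(i) and Theorem \ref{t:span} it forces commensurability. Conversely, suppose that $M_\bC$ is split and that $\chi^s$ is real for each flex variety $Z_{H,\chi}$. For the periodic structure $sL$, each summand $R/I_{H,\chi}$ becomes a sum of cyclic modules of the real type $(sH,\chi)$. Now apply Lemma \ref{l:equiv}, with $G=sL$, and Proposition \ref{p:dict}(ii).
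\end{proof}

\begin{cor}\label{c:maxwell}
Suppose that $|F_e|=d|F_v|$ and that $\Delta(z)=\det\Psi_\C(z^{-1})$ is not identically zero.
\begin{enumerate}[(i)]
\item A complex crystal flex spanning set exists if and only if $\Delta$ is a unit times a product of binomials $z^h-\lambda$, and $\nu(\omega)=\ord_\omega\Delta$ at a general point of each component of $\Gamma(\C)$.
\item A complex lattice flex basis exists if and only if $\Delta$ has this form and $\nu(\omega)=\ord_\omega\Delta$ at every point.
\end{enumerate}
\end{cor}

\begin{proof}
The module $M$ has projective dimension one and is supported on a hypersurface. So it is Cohen--Macaulay, and its associated primes are generated by the irreducible factors of $\Delta$. The Smith normal form over $R_{P_Y}$ shows that $m(Y)$ is the exponent of the corresponding factor. Thus (B1) says that $\Delta$ has the stated form, and then $\mu(\omega)=\ord_\omega\Delta$. This gives (ii).

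For (i), let $P=P_Y$. The submodule $M[P]\cap PM$ vanishes if and only if it vanishes at $P$. Since $M_P$ has finite length, this means that $PM_P=0$, or equivalently $\nu_M(P)=m(Y)$.
\end{proof}

\subsection{Space group symmetry}
In this subsection $L$ is the full translation lattice of $\C$. We write $\fS_Y$ for the stabiliser of a flex variety $Y$, so that $\fS_Y/L$ is a subgroup of the point group.

\begin{lem}\label{l:finite}
Let a group $G$ act on a finite dimensional space $V$ over $\bK$, with a normal subgroup $H$ of finite index acting by scalars. Suppose that either $\bK=\bC$ and $G/H$ is supersolvable, or $\bK=\bR$ and $G/H$ embeds in $(\bZ/2)^2$. Then $V$ has a monomial basis.
\end{lem}

\begin{proof}
Let $E$ be the group of scalar multiples of the operators from $G$ that have determinant $\pm1$. It is a finite central extension of a quotient of $G/H$, and it suffices to find a monomial basis for $E$. In the complex case $E$ is supersolvable, so its irreducible representations are induced from characters \cite[Theorem 16]{Ser}. In the real case $E$ has order dividing $8$ and exponent dividing $4$. So it is elementary abelian, $\bZ/4$, $\bZ/4\times\bZ/2$, dihedral or quaternion. The real irreducible representations of these groups are all given by signed permutation matrices.
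\end{proof}

\begin{thm}\label{t:symmetric}
Suppose that {\rm(B1)--(B3)} hold and, if $\bK=\bR$, that all flex varieties are real. Suppose that each flex variety $Y$ satisfies one of the following.
\begin{enumerate}[(a)]
\item $m(Y)=1$, or $\fS_Y=L$.
\item $\bK=\bC$, $\dim Y\le1$ and $\fS_Y/L$ is supersolvable.
\item $d=2$ and $\dim Y=1$.
\item $Y=\bC_*^d$ and $\F_{\rm fin}$ has a monomial basis for $\fS$.
\end{enumerate}
Then $\C$ has a crystal flex basis over $\bK$.
\end{thm}

\begin{proof}
By Lemmas \ref{l:dual} and \ref{l:equiv} it suffices, for one $Y=Z_{H,\chi}$ in each orbit, to find a basis of $N=N_Y$ that is monomial for $G=\fS_Y$. Let $V$ be the $\bK$-span of a free $R/P_Y$-basis of $N$, so that $N=\bigoplus_{k\in L/H}z^kV$.

In case (a) we take the translates of the free basis. This is clearly monomial if $G=L$. If $m(Y)=1$ then $G$ maps the generator to generators, and the units of $R/P_Y$ are scalar multiples of monomials.

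In case (d), $N$ is free and the other summands of $M$ are torsion, so $\F_{\rm fin}=\Hom_R(N,R)$ by Lemma \ref{l:hom}. Translations act freely on the lines of a monomial basis of $\F_{\rm fin}$. So, up to scalars, this basis consists of the translates of an $R$-basis $f_1,\dots,f_m$. The map $(\theta_{f_i}):N\to R^m$ is an isomorphism. Thus the given basis is the family dual to a basis of $N$, and that basis is monomial.

If $\dim Y=0$ in case (b), apply Lemma \ref{l:finite}. There remains the case $\dim Y=1$, for which we adapt the minimal span bases of coding theory \cite{KS}. The group $G$ acts on the line $\bR^d/\bR H$, where $L/H\cong\bZ$ acts freely by translations. Let $\Theta$ be the orbit of the origin, a discrete subset of this line. The map $x\mapsto\sum_{g\in G/L}g\otimes g^{-1}x$ embeds $N$ equivariantly in
\[
\bK G\otimes_RN=\bigoplus_{t\in\Theta}E_t,\qquad E_t=\bigoplus_{gH:\ g\cdot0=t}g\otimes V .
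\]
Each $E_t$ is finite dimensional, and $gE_t=E_{gt}$.

For a closed interval $I$ with endpoints in $\Theta$, put $N(I)=N\cap\bigoplus_{t\in I}E_t$. Let $N'(I)$ be the sum of the spaces $N(J)$ for $J\subsetneq I$. The stabiliser $G_I$ meets $L$ in $H$, which acts by scalars, so $G_I/H$ embeds in $G/L$. By averaging, $N'(I)$ has a $G_I$-invariant complement $V_I$ in $N(I)$. Choosing one for each orbit of intervals, we can arrange that $gV_I=V_{gI}$. By induction on the length of $I$, the spaces $V_I$ span $N$.

They are also independent. Given a nontrivial relation $\sum v_I=0$, let $s$ be the least left endpoint that occurs, and let $t$ be greatest with $v_{[s,t]}\ne0$. The vector $w=\sum_{t'\le t}v_{[s,t']}$ lies in $N([s,t])$, and by the relation it has no component in $E_s$. So $w\in N'([s,t])$. Hence $v_{[s,t]}\in N'([s,t])$, a contradiction.

Finally, Lemma \ref{l:finite} gives a basis of $V_I$ that is monomial for $G_I$. In case (c) this uses the fact that the orthogonal maps of the plane preserving a line form a group $(\bZ/2)^2$. Transporting these bases by $G$ completes the proof.
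\end{proof}

\begin{cor}\label{c:plane}
A crystal framework in $\bR^2$ has a complex crystal flex basis if and only if {\rm(B1)--(B3)} hold and $\F_{\rm fin}$ has a monomial basis for $\fS$. If $\Gamma(\C)\ne\bC_*^2$ then it has one if and only if {\rm(B1)} and {\rm(B2)} hold.
\end{cor}

\begin{proof}
Necessity follows from Theorem \ref{t:basis} and Proposition \ref{p:dict}(iii). Planar point groups are cyclic or dihedral, hence supersolvable, so sufficiency follows from cases (b) and (d) above. If $\Gamma(\C)\ne\bC_*^2$ then $\F_{\rm fin}=\Hom_R(M,R)=0$, and (B3) is automatic.
\end{proof}

\subsection{Bounded flexes}
Let $S$ be a lattice flex spanning set, for instance a crystal flex spanning set. Let $S_b$ be the set of its bounded members, scaled to have supremum norm one. Some normalisation is needed here, since rescaling a member rescales its coefficient.

Write $S_b$ in the form \eqref{e:S}, with the $\chi_i$ unimodular, and put $Z_i=Z_{H_i,\chi_i}$. Define $\hat f_i(z)=\sum_kf_i(k)z^{-k}$, summed over representatives of the cosets of $H_i$ in the support of $f_i$. Bounded families of complex coefficients correspond to elements of the Banach space
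\[
\B=\{(\alpha_i)\in\ell^\infty(\bZ^d)^r:I_{H_i,\chi_i}\alpha_i=0\text{ for all }i\},
\]
and the corresponding flex is
\[
\sigma(\alpha)=\sum_i\sum_{k\in\bZ^d/H_i}\alpha_i(k)z^{-k}f_i=\sum_i\hat f_i(z)\alpha_i .
\]
This flex is bounded. Taking $\alpha_i(k)=\omega^k$ shows that $\hat f_i(\omega)\in\ker A(\omega)$ for $\omega\in Z_i\cap\bT^d$.

\begin{thm}\label{t:bounded}
The following are equivalent.
\begin{enumerate}[(i)]
\item The bounded flexes are exactly the sums $\sum_{f\in S_b}\alpha_ff$ with bounded coefficients.
\item There is a constant $C$ such that, for every $\omega\in\bT^d$, each $b\in\ker A(\omega)$ can be written as $b=\sum_{i:\,\omega\in Z_i}c_i\hat f_i(\omega)$ with $\max_i|c_i|\le C\|b\|$.
\end{enumerate}
They hold whenever $S$ is a lattice flex basis or a crystal flex basis.
\end{thm}

\begin{proof}
The last statement is Proposition \ref{p:dict}(iii). For real $S$, statement (i) is unchanged by complexification, so we take $\bK=\bC$.

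Assume (i). By the open mapping theorem, the flex $k\mapsto\omega^kb$ equals $\sigma(\alpha)$ for some $\alpha$ with $\|\alpha\|_\infty\le C\|b\|$, where $C$ is independent of $\omega$ and $b$. Fix an invariant mean on $\bZ^d$, and let $c_i$ be the mean of $\omega^{-k}\alpha_i(k)$. For $p\in R$, the mean of $\omega^{-k}(p\alpha_i)(k)$ is $p(\omega)c_i$. Hence $c_i=0$ unless $\omega\in Z_i$, and $b=\sum c_i\hat f_i(\omega)$. This is (ii).

Assume (ii). We prove the following by induction on $j=\dim Y$: if the linear variety $Y$ meets $\bT^d$, then every bounded flex $u$ with $P_Yu=0$ lies in $\sigma(\B)$. The case $Y=\bC_*^d$ is (i).

After a change of basis, $Y$ is given by fixing unimodular values of $z_{j+1},\dots,z_d$, and $Y_0=Y\cap\bT^d$ is a copy of $\bT^j$. A smooth function on $Y_0$ has an absolutely convergent Fourier series, through which it acts on the bounded sequences annihilated by $P_Y$. This action is multiplicative, it extends the action of $R$, and it is continuous for the $C^d$ norm.

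Let $\Sigma(z)$ be the matrix whose columns are the $\hat f_i$ with $Y\subseteq Z_i$. For each other $i$, some generator $z^h-\chi_i(h)$ is not identically zero on $Y$. On $Y$ it is a unit times a product of binomials $z^{h'}-\lambda$, with $h'\in\bZ^j$ primitive and $|\lambda|=1$. Let $q$ be the product of all the binomials so obtained, with $q=1$ if there are none.

On the dense open set $U=\{\omega\in Y_0:q(\omega)\ne0\}$, condition (ii) says that $\Sigma(\omega)$ has range $\ker A(\omega)$ and that its nonzero singular values are at least some fixed $c>0$. By continuity its singular values avoid $(0,c)$ throughout $Y_0$. So $\Sigma$ has constant rank on $Y_0$, and its Moore--Penrose inverse $\Sigma^+$ is smooth there. Extended by zero components, $\Sigma^+u$ lies in $\B$. It remains to treat the bounded flex
\[
v=u-\sigma(\Sigma^+u)=(1-\Sigma\Sigma^+)u .
\]

On $U$ the matrix $A$ has constant rank and $1-\Sigma\Sigma^+=A^+A$. So if $\psi$ is smooth with compact support in $U$, then $\psi v=(\psi A^+)Au=0$. Let $\eta$ be a compactly supported smooth function on $\bC$ that equals $1$ near $0$. By the Leibniz rule, $q^{d+1}\eta(q/\varepsilon)$ has $C^d$ norm $O(\varepsilon)$. Taking $\psi=q^{d+1}(1-\eta(q/\varepsilon))$ and letting $\varepsilon\to0$ gives $q^{d+1}v=0$.

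Write $q^{d+1}=q_1\cdots q_s$, with binomial factors as above. We now use the averaging argument familiar from the periodic decomposition problem of Laczkovich and R\'ev\'esz (see \cite{FR}). Let $q_1=z^{h'}-\lambda$ and $T=\lambda^{-1}z^{h'}$. Let $v_1$ be a pointwise limit of a subsequence of the averages $l^{-1}\sum_{t<l}T^tv$. It is a bounded flex annihilated by $P_Y$ and $q_1$. Since $q_2\cdots q_sv$ is fixed by $T$, we have $q_2\cdots q_s(v-v_1)=0$. Repeating the argument gives $v=v_1+\dots+v_s$, where $v_t$ is a bounded flex annihilated by $P_Y+(q_t)$. Each of these ideals defines a linear variety of dimension $j-1$ that meets $\bT^d$, so the induction hypothesis applies. When $j=0$ we have $q=1$ and $v=0$, which starts the induction.
\end{proof}

A spanning set with the local basis property of \cite{BKP} is a free basis, as one sees by evaluating a relation at each joint. So Theorem \ref{t:bounded} contains \cite[Theorem 4.4(iii)]{BKP}.

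\begin{rem}
The proofs use only that $\F$ is closed and invariant under $\fS$. Once a closed invariant complement $W$ of the rotations has been chosen, the results for a general $\Psi_\C$ apply to $R^n/W^\perp$, and so to the essential crystal flex bases of \cite{BKP}.

For bases with full space group symmetry our characterisation is complete only for complex scalars in the plane. In the other cases Theorem \ref{t:basis} gives necessary conditions and Theorem \ref{t:symmetric} gives sufficient ones. Theorem \ref{t:glide} below shows that the gap cannot be closed by spectral conditions in general.
\end{rem}

\section{Examples}\label{s:examples}

\subsection{The zigzag grid}
For $0\le t<1$, let $\C^t$ have period vectors $(2,0)$, $(0,1)$ and motif joints $(0,0)$, $(1,t)$. Its bars are the vertical unit bars and the translates of the path $(0,0),(1,t),(2,0)$. Up to the signs of rows,
\[
A(z)=\begin{bmatrix}0&z_2-1&0&0\\0&0&0&z_2-1\\-1&-t&1&t\\z_1&-tz_1&-1&t\end{bmatrix},\qquad \Delta=\pm(z_1-1)(z_2-1)^2 .
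\]
Away from $(1,1)$ the nullity is $1$ on $z_1=1$ and $2$ on $z_2=1$. At $(1,1)$ it is $3$ if $t=0$, and $2$ otherwise. By Corollary \ref{c:maxwell} and Theorem \ref{t:span}, every $\C^t$ has a real crystal flex spanning set. However, only the square grid $\C^0$ has a lattice flex basis, although $\Delta$ does not depend on $t$.

\subsection{The honeycomb framework}
Here $A$ is a $3\times4$ matrix. Equilibrium at one motif joint forces the three coefficients of a row dependence to be equal, and equilibrium at the other then forces $\omega=(1,1)$. So $\nu=1$ except that $\nu(1,1)=2$. The hexagon rotations form a spanning set \cite[Proposition 5.2]{BKP}, so $M$ embeds in $R$ and $\mu\equiv1$. Thus (B2) fails, and the honeycomb has no crystal flex basis of any kind. The hexagon rotations sum to zero, so $\hat f(1,1)=0$ and condition (ii) of Theorem \ref{t:bounded} also fails for this spanning set.

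Now take the disjoint union of $\C^t$, for some $t>0$, and an affine image of the honeycomb with the same lattice. The two discrepancies at $(1,1)$ cancel, so the union satisfies (B1) and (B2). It has no lattice flex basis, by Corollary \ref{c:summand}. Hence (B3) cannot be omitted from Theorem \ref{t:basis}.

\subsection{A triangulation with pendant bars}
Attach one pendant bar periodically to each joint of the regular triangular framework. The flex space is the direct sum of a $3$-dimensional space, which restricts to the rigid motions of the triangulation, and the space of pendant motions. So the flex varieties are $\bC_*^2$ and $\{(1,1)\}$, and both are linear. Every factor periodic flex restricts to a translation of the triangulation, so rotations are not in their closed span. There is therefore no crystal flex spanning set, and the density condition in Theorem \ref{t:span} cannot be omitted.

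\subsection{Two glide symmetric frameworks}
Let $G$ be the group generated by
\[
a(s,t)=(s,t+1),\qquad b(s,t)=(s+1,-t).
\]
Then $bab^{-1}=a^{-1}$. The group $G$ acts freely on the plane and transitively on $\bZ^2$, and its translation lattice is $L=\langle a,b^2\rangle$. Put
\[
o=(0,0),\quad p=(\tfrac14,\tfrac18),\quad q=(\tfrac34,\tfrac58),\quad r=(\tfrac12,\tfrac58).
\]
Let $\C_0$ be the unit grid framework together with the $G$-orbit of the bar $[o,p]$. Let $\C_1$ be $\C_0$ together with the orbits of the bars $[q,p]$, $[q,ap]$, $[q,r]$ and $[r,br]$. Both frameworks are connected.

\begin{thm}\label{t:glide}
The frameworks $\C_0$ and $\C_1$ have space group $G$. For $\bK=\bR$ or $\bC$ the following hold.
\begin{enumerate}[(i)]
\item Their flex modules are isomorphic as $R$-modules, and both have lattice flex bases.
\item For every $G$-invariant ideal $I$ of finite codimension in $R$, their spaces of flexes annihilated by $I$ are isomorphic representations of $G$.
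\item $\C_0$ has a crystal flex basis and $\C_1$ does not.
\end{enumerate}
\end{thm}

Part (ii) says that the geometric flexes of the two frameworks, and their polynomially weighted versions of each degree, have the same multifactors and the same symmetry types. The algebraic input is an instance of Stafford's construction of stably free right ideals \cite{Staf}; see \cite{HM} for the group $G$. We include the short argument.

\begin{proof}
In both frameworks the grid joints are exactly those of degree $5$. So any symmetry, after composition with an element of $G$, preserves the grid and fixes $o$. It then fixes $p$, the only neighbour of $o$ off the grid, and so it is the identity.

For a velocity field $u$ and $v\in\{o,p,q,r\}$ put $U_v(g)=\dot g^{-1}u(gv)$, where $\dot g$ is the linear part of $g$. The group $G$ acts on these functions by left translation. The bars $g[o,p]$ say that $U_p=U_o+x\cdot(1,-2)$ for an arbitrary $x\in\bK^G$. Hence
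\[
\F(\C_0)\cong\F_{\rm grid}\oplus\bK^G .
\]
The line flexes of the grid and the delta functions on $G$ give a crystal flex basis for $\C_0$.

For $\C_1$, put $y=\langle(1,\frac54),U_r\rangle$. The bars $g[r,br]$ say that $\langle(1,-\frac54),U_r(g)\rangle=y(gb)$. So $y\in\bK^G$ is arbitrary and determines $U_r$, whose first coordinate is $\frac12(y(g)+y(gb))$. The bars $g[q,p]$ and $g[q,ap]$ determine $U_q$ by
\begin{align*}
\langle(1,1),U_q(g)\rangle&=-x(g)+\langle(1,1),U_o(g)\rangle,\\
\langle(1,-1),U_q(g)\rangle&=3x(ga)+\langle(1,-1),U_o(ga)\rangle .
\end{align*}
The bars $g[q,r]$ equate the first coordinates of $U_q$ and $U_r$.

Let $\Lambda=\bK G$ act on $\bK^G$ by $(\gamma x)(g)=x(g\gamma)$, and put $\rho=3a-1$ and $\tau=b+1$. The flexes of $\C_1$ then correspond to triples $(U_o,x,y)$, with $U_o$ a flex of the grid, such that
\[
D(x,y):=\rho x-\tau y=w,\qquad w(g)=-\langle(1,1),U_o(g)\rangle-\langle(1,-1),U_o(ga)\rangle .
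\]

The ring $\Lambda$ is a skew Laurent polynomial ring in $b$ over $\bK[a^{\pm1}]$, and in particular a domain. A bar will denote the substitution $a\mapsto a^{-1}$. Since $\tau\rho-\rho=\bar\rho b$, the right ideal $\rho\Lambda+\tau\Lambda$ contains the coprime polynomials $\rho$ and $\bar\rho$, and hence contains $1$. So $D$ has a continuous equivariant right inverse. It follows that
\[
\F(\C_1)\cong\F_{\rm grid}\oplus\ker D,\qquad \ker D\oplus\bK^G\cong\bK^G\oplus\bK^G .
\]
Taking continuous duals gives isomorphisms of $G$-modules
\[
M(\C_0)\cong M_{\rm grid}\oplus\Lambda,\qquad M(\C_1)\cong M_{\rm grid}\oplus Q,\qquad Q\oplus\Lambda\cong\Lambda^2 .
\]
Now $\Lambda\cong R^2$ as an $R$-module, so $Q\cong R^2$ by Swan's theorem. This proves (i). Reducing modulo $I$ gives finite dimensional $G$-modules, and the Krull--Schmidt theorem allows us to cancel $\Lambda/I\Lambda$. Dualising proves (ii).

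Suppose that $\C_1$ has a crystal flex basis. By Proposition \ref{p:dict}(iii), $\F_{\rm fin}$ has a monomial basis. Finitely supported flexes vanish on the grid, so they correspond to pairs $(x,y)=(\xi\delta_1,\eta\delta_1)$ with $\xi,\eta\in\Lambda$ and $\rho\xi=\tau\eta$. Here $\delta_1$ is the delta function at the identity. This identifies $\F_{\rm fin}$ with the right ideal
\[
J=\{\eta\in\Lambda:\tau\eta\in\rho\Lambda\},
\]
on which $\gamma\in G$ acts as right multiplication by $\gamma^{-1}$. As $\Lambda$ is a domain, $G$ acts freely on the lines of a monomial basis, so $J$ is a free right $\Lambda$-module. Comparing ranks over $R$ shows that $J=v\Lambda$ for some $v$.

The central element $\rho\bar\rho$ lies in $J$ and does not involve $b$. Comparing highest and lowest powers of $b$, we may therefore take $v\in\bK[a^{\pm1}]$. Then $\tau v=\bar vb+v\in\rho\Lambda$, so $\rho$ divides both $v$ and $\bar v$. Hence $\rho\bar\rho$ divides $v$, and so it divides every coefficient of every element of $J$. However,
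\[
\eta=(b-1)\rho=\bar\rho b-\rho
\]
lies in $J$, because $\tau\eta=(b^2-1)\rho=\rho(b^2-1)$. Its coefficients are not divisible by $\rho\bar\rho$. This contradiction proves (iii).
\end{proof}

In $\C_1$ the flex variety $Y=\bC_*^2$ has dimension $2$ and multiplicity $2$, and $\fS_Y/L$ has order $2$. So none of the numerical bounds in cases (a) and (b) of Theorem \ref{t:symmetric} can be relaxed.

\end{document}
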